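\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{~$\dashv$\medskip}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\V{{\mathcal V}}
\def\W{{\mathcal W}}
\def\K{{\mathcal K}}
\def\D{{\mathcal D}}
\def\cS{{\mathcal S}}
\def\B{{\mathcal B}}
\def\Str{\mathbf{Str}}
\def\supp{\mathtt{supp}}
\def\Cg{\mathtt{Cg}}
\def\suc{\mathtt{suc}}
\def\pre{\mathtt{pre}}
\def\lev{\mathtt{lev}}
\def\hd{\mathtt{hd}}
\def\tl{\mathtt{tl}}
\def\tr{\mathtt{tr}}
\begin{document}
\title{Decidable varieties without local finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McKenzie and Valeriote proved that every decidable locally finite variety is the product of an abelian variety and a discriminator variety.
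We show that this fails without local finiteness, even for finitely based varieties.
We also show that it survives for semidegenerate varieties of finite type with Boolean factor congruences: such a variety either is a discriminator variety or interprets all finite graphs.
\end{abstract}
Universal Algebra. Decidable varieties. Discriminator varieties. Relative interpretations.

\section{Introduction}

A variety is a class of algebras defined by identities.
It is decidable if its first-order theory is decidable.
It is locally finite if its finitely generated members are finite.

The problem of describing the decidable varieties goes back to the first decidability results in algebra, those of Tarski on Boolean algebras and of Szmielew on abelian groups; see~\cite{BS,Valeriote} for surveys.
It was first studied one kind of algebra at a time.
Zamyatin classified the decidable varieties of rings~\cite{Zamyatin76} and showed that all decidable varieties of groups are abelian~\cite{Zamyatin78}.
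Rubin~\cite{Rubin} showed that the variety of monadic Boolean algebras is undecidable.

A general pattern was found by Burris and McKenzie~\cite{BM} for congruence modular varieties, and then by McKenzie and Valeriote~\cite{MV} for all varieties: a decidable locally finite variety of finite type is the varietal product of a strongly abelian variety, an affine variety and a discriminator variety.
Later work studied these factors, in particular the third~\cite{BMV,Willard93}.
Hart, Starchenko and Valeriote~\cite{HSV} obtained a decomposition of the same kind for superstable varieties, with no assumption of local finiteness.
The proof in~\cite{MV}, however, rests on the structure theory of finite algebras, and a variety need not have any non-trivial finite member.

This raises a first question: does the decomposition of McKenzie and Valeriote hold for all decidable varieties of finite type?
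To our knowledge, this has remained open.
We answer it negatively.
Theorem~\ref{thm:negative} gives a finitely based decidable variety that is not even generated by its abelian members together with a discriminator subvariety.

Hence a second question: what can replace local finiteness?
Theorem~\ref{thm:positive} shows that a decidable variety of finite type is a discriminator variety as soon as it has Boolean factor congruences and none of its non-trivial members has a one-element subalgebra.
This covers every variety of bounded lattices, or of rings with unit, equipped with finitely many arbitrary further operations.
In particular it covers the varieties of modal algebras, relation algebras, ortholattices and bounded residuated lattices.
The theorem also covers the congruence distributive varieties in which ultraproducts of subdirectly irreducible members are finitely subdirectly irreducible.
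We do not decide the case of arbitrary congruence distributive varieties.

Our starting point is the work of Balbiani and Tinchev~\cite{BT} on Euclidean modal logics.
They decompose Euclidean frames into {\it galaxies}, in which each root sees a subset of a kernel.
When roots may see two-element subsets of arbitrarily large kernels, they interpret all graphs.
In the decidable cases, they use games to show that large numbers of interchangeable points cannot be counted.
We adapt the first half of this analysis.
For Theorem~\ref{thm:positive}, we show that the mere absence of a discriminator term allows galaxies to be built inside algebras, with limit points as roots.
For Theorem~\ref{thm:negative}, we find identities which force the multiplicities that could code a graph to be too large to count, a situation that resembles their decidable cases.
Coding at limit points of a Boolean space is itself an old device, found in~\cite{Rubin,BM,Willard93}.

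Section~\ref{sec:prelim} fixes the terminology.
Sections~\ref{sec:filled}--\ref{sec:interpretations} lead to the interpretation of graphs, and Section~\ref{sec:streams} studies the counterexample.
The main results are stated and derived in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We follow~\cite{BS} for Universal Algebra.
Algebras are non-empty and, except in Proposition~\ref{prop:infinite}, have finitely many basic operations.
``Almost all'' means ``all but finitely many''.

\paragraph{Congruences}
The least and greatest congruences of an algebra are denoted $\Delta$ and $\nabla$.
The congruence generated by $(a,b)$ is denoted $\Cg(a,b)$.
A non-trivial algebra is {\it finitely subdirectly irreducible}\/ if no two congruences different from $\Delta$ have intersection $\Delta$.
Congruences $\theta,\theta'$ are {\it complementary factor congruences}\/ if $\theta\cap\theta'=\Delta$ and $\theta\circ\theta'=\nabla$.
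A non-trivial algebra is {\it directly indecomposable}\/ if its only factor congruences are $\Delta$ and $\nabla$.

A variety {\it has Boolean factor congruences}\/ if the factor congruences of each member form a distributive sublattice of its congruence lattice~\cite{Willard90}.
A variety is {\it semidegenerate}\/ if no non-trivial member has a one-element subalgebra.

\paragraph{Supports}
Let $B$ be a subalgebra of $\prod_{j\in J}S_j$.
For all tuples $\bar a,\bar b$ from $B$ of the same length, let
$$\supp(\bar a,\bar b)=\{j\in J:\ \bar a(j)\neq\bar b(j)\}.$$
The {\it patch of $a$ and $b$ along $U\subseteq J$}\/ is the function equal to $a$ on $U$ and to $b$ on $J\setminus U$.
Tuples are patched entry by entry.
We say that $U$ {\it splits}\/ $B$ if $B$ is closed under patches along $U$.

A {\it Boolean product}\/ is a subdirect product, indexed by a Boolean space, in which all supports are clopen and which is split by all clopen sets.

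\paragraph{Discriminator varieties}
A term $t(x,y,z)$ is a {\it discriminator term for a class}\/ if, in all members of the class, $t(a,b,c)=c$ when $a=b$ and $t(a,b,c)=a$ when $a\neq b$.
A non-trivial algebra with a discriminator term is simple.
A {\it discriminator variety}\/ is a variety with a discriminator term for the class of its subdirectly irreducible members.
Such a variety satisfies
\begin{equation}\label{eq:pixley}
t(x,x,y)=y,\qquad t(x,y,y)=x,\qquad t(x,y,x)=x.
\end{equation}

\paragraph{Decomposable varieties}
An algebra is {\it abelian}\/ if, for all terms $p$ and all tuples $\bar a,\bar b,\bar c,\bar d$, the equality $p(\bar a,\bar c)=p(\bar a,\bar d)$ implies $p(\bar b,\bar c)=p(\bar b,\bar d)$.
We call a variety {\it decomposable}\/ if it is generated by its abelian members together with a discriminator subvariety.
A varietal product is generated by its factors, and the members of strongly abelian varieties and of affine varieties are abelian.
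Hence the conclusion of the theorem of McKenzie and Valeriote implies decomposability.

\section{Filled algebras}\label{sec:filled}

This section gives conditions under which first-order logic sees the coordinates of a subdirect product.

A subalgebra $C$ of $\prod_{i\in I}S_i$ is {\it filled}\/ if it contains every function that differs from one of its elements at finitely many coordinates.
The algebras $S_i$ are its {\it stalks.}
The projections of a filled algebra are onto, and their kernels are factor congruences.

A class $\cS$ of non-trivial algebras {\it recognizes coordinates}\/ if there is a formula $\delta(x,y,z,w)$ such that, for all filled algebras $C$ with stalks in $\cS$,
$$C\models\delta(a,b,c,d)\quad\mbox{if and only if}\quad\supp(a,b)\cap\supp(c,d)=\emptyset.$$
The name is borrowed from a similar notion for reduced products~\cite{DFV}.

The next lemma is due to S\'anchez Terraf and Vaggione~\cite{SV}.
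We include the short proof.

\begin{lemma}\label{lem:dfc}
Let $\V$ be a semidegenerate variety with Boolean factor congruences.
There is a formula $\Phi(x,y,\bar z)$ such that every factor congruence of every member of $\V$ is defined by $\Phi$ with suitable parameters.
\end{lemma}
\begin{proof}
Let $f_1,\ldots,f_r$ be the operation symbols.
Put $\bar u(w)=(w,\ldots,w)$ and $\bar v(w)=(f_1(w,\ldots,w),\ldots,f_r(w,\ldots,w))$.
A member of $\V$ in which $\bar u(w)=\bar v(w)$ for some $w$ has a one-element subalgebra, so it is trivial.

Let $\theta,\theta'$ be complementary factor congruences of $A\in\V$ and let $w\in A$.
Since $\theta\circ\theta'=\nabla$, there is a tuple $\bar e$ with $\bar u(w)\mathrel{\theta}\bar e\mathrel{\theta'}\bar v(w)$.
Suppose $\varphi,\varphi'$ are complementary factor congruences with the same property for the same $w,\bar e$.
Then $\theta\vee\varphi'$ identifies $\bar u(w)$ with $\bar v(w)$, so $\theta\vee\varphi'=\nabla$.
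By distributivity, $\varphi=\varphi\cap(\theta\vee\varphi')=\varphi\cap\theta$.
By symmetry $\varphi=\theta$, and then $\varphi'=\theta'$.

Thus $\theta$ and $\theta'$ are implicitly defined from $w,\bar e$ by first-order conditions.
Beth's theorem provides $\Phi$.
\end{proof}

\begin{lemma}\label{lem:bfc}
Let $\V$ be a semidegenerate variety with Boolean factor congruences.
The class of its directly indecomposable members is closed under ultraproducts and recognizes coordinates.
\end{lemma}
\begin{proof}
Since the type is finite, a single formula says that $\Phi(\cdot,\cdot,\bar z)$ and $\Phi(\cdot,\cdot,\bar z')$ are complementary factor congruences.
By Lemma~\ref{lem:dfc}, first-order formulas can therefore quantify over the factor congruences of the members of $\V$.
In particular, direct indecomposability is expressed in $\V$ by a sentence.

Let $C$ be filled, with directly indecomposable stalks $S_i\in\V$, and let $\eta_i$ be the kernel of the $i$th projection.
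We claim that the $\eta_i$ are exactly the coatoms of the Boolean algebra of factor congruences of $C$.

Let $\theta\supseteq\eta_i$ be a factor congruence, with complement $\theta'$.
Then $\theta\cap(\eta_i\vee\theta')=\eta_i$ and $\theta\circ(\eta_i\vee\theta')=\nabla$.
As $C/\eta_i\cong S_i$ is directly indecomposable, $\theta$ is $\eta_i$ or $\nabla$.
So $\eta_i$ is a coatom.
Conversely, suppose $\theta$ is a coatom different from every $\eta_i$.
Then its complement lies in every $\eta_i$, hence equals $\Delta$: a contradiction.

It remains to let $\delta(x,y,z,w)$ say that every coatom contains $(x,y)$ or $(z,w)$.
\end{proof}

\begin{lemma}\label{lem:cd}
Let $\V$ be a congruence distributive variety in which every ultraproduct of subdirectly irreducible members is finitely subdirectly irreducible.
Some subclass of $\V$ contains all subdirectly irreducible members of $\V$, is closed under ultraproducts and recognizes coordinates.
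\end{lemma}
\begin{proof}
We use a lemma of Baker~\cite{Baker}, valid for every congruence distributive variety; see also~\cite[Chapter~V, \S4]{BS}.
It gives a set $\Sigma$ of formulas of the form $\forall\bar u\,(p(x,y,z,w,\bar u)=q(x,y,z,w,\bar u))$ such that, in every member of $\V$, $\Cg(a,b)\cap\Cg(c,d)=\Delta$ if and only if $(a,b,c,d)$ satisfies $\Sigma$.

By the hypothesis and \L o\'s's theorem, the conjunction $\delta$ of some finite subset of $\Sigma$ is equivalent to $x=y\vee z=w$ in all subdirectly irreducible members of $\V$.
Let $\cS$ be the elementary class of all non-trivial members of $\V$ in which this equivalence holds.
The projections of a filled algebra are onto, so $\delta$ holds in it if and only if $\delta$ holds at every coordinate.
Thus $\cS$ recognizes coordinates.
\end{proof}

\section{Connected algebras}\label{sec:connected}

This section turns the absence of a discriminator term into an algebra that cannot be split.

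A subalgebra of $\prod_{j\in J}S_j$ is {\it connected}\/ if it is split by $\emptyset$ and $J$ only.
The minimality argument below is modelled on Ransford's proof of the Bishop--Stone--Weierstrass theorem~\cite{Ransford}.

\begin{lemma}\label{lem:gadget}
Let $\cS$ be a class of algebras that is closed under ultraproducts and has no discriminator term.
There are a family $(S_j)_{j\in J}$ of members of $\cS$, a connected subalgebra $G$ of $\prod_{j\in J}S_j$, tuples $\bar 0,\bar 1$ from $G$ and elements $a,b\in G$ such that
$$\supp(\bar 0,\bar 1)=J\qquad\mbox{and}\qquad\emptyset\neq\supp(a,b)\neq J.$$
\end{lemma}
\begin{proof}
Let $F$ be the algebra of terms in $x,y,z$ and let $f_1,\ldots,f_r$ be the operation symbols.
Consider the tuples
$$\bar 0=(x,x,x,\ldots,x),\qquad\bar 1=(y,z,f_1(x,\ldots,x),\ldots,f_r(x,\ldots,x))$$
of length $r+2$.
The only congruence of $F$ identifying $\bar 0$ with $\bar 1$ is $\nabla$.

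Let $Y$ be the set of all kernels, other than $\nabla$, of homomorphisms from $F$ to members of $\cS$.
We view $Y$ as a subspace of the compact space $2^{F\times F}$.
The limit of a family of kernels along an ultrafilter is the kernel of the induced homomorphism to the ultraproduct.
Moreover, not identifying $\bar 0$ with $\bar 1$ is a clopen condition.
Hence $Y$ is compact.

For all $u\in F$, consider the clopen set
$$O_u=\{\eta\in Y:\ (x,y),(u,z)\in\eta,\ \mbox{ or }\ (x,y)\notin\eta\mbox{ and }(u,x)\in\eta\}.$$
Call a closed subset of $Y$ {\it bad}\/ if it is contained in no $O_u$.
The set $Y$ is bad.
Indeed, if $Y=O_u$ then $u$ takes the value of the discriminator under every assignment of $x,y,z$ in a member of $\cS$ whose kernel is not $\nabla$.
It also does so, trivially, when the kernel is $\nabla$.
So $u$ would be a discriminator term for $\cS$.

By compactness, the intersection of a chain of bad sets is bad.
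Let $J$ be a minimal bad set.
For each $j\in J$, choose a homomorphism with kernel $j$ from $F$ to some $S_j\in\cS$.
Let $G$ be the image of $F$ in $\prod_{j\in J}S_j$, and let $a,b$ be the images of $x,y$.
The images of $\bar 0$ and $\bar 1$, for which we keep the same names, differ at every $j$.
Since $J\not\subseteq O_z$ and $J\not\subseteq O_x$, we have $\emptyset\neq\supp(a,b)\neq J$.

Suppose $U$ splits $G$ and $\emptyset\neq U\neq J$.
Let $\bar e$ be a tuple of terms whose image is the patch of $\bar 0$ and $\bar 1$ along $U$.
Then $U$ is the set of all $j\in J$ that identify $\bar e$ with $\bar 0$, so $U$ is clopen in $J$.
By minimality, $U\subseteq O_u$ and $J\setminus U\subseteq O_v$ for some terms $u,v$.
Let $w$ be a term whose image is the patch of the images of $u$ and $v$ along $U$.
Then $J\subseteq O_w$: a contradiction.
\end{proof}

Until the end of Section~\ref{sec:interpretations}, we fix $\cS$, $J$, $G$, $\bar 0$, $\bar 1$, $a$ and $b$ as in Lemma~\ref{lem:gadget}.
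Let $J_1=\supp(a,b)$ and $J_0=J\setminus J_1$.

\paragraph{Fibre powers}
For all finite non-empty sets $N$, let $J[N]$ be the disjoint union of $J_0$ and $N\times J_1$, and put $S_{(v,j)}=S_j$.
For all $g\in\prod_{j\in J[N]}S_j$ and all $v\in N$, the {\it $v$-component of $g$}\/ is the function $g_v\in\prod_{j\in J}S_j$ given by
\begin{itemize}
\item $g_v(j)=g(j)$ when $j\in J_0$,
\item $g_v(j)=g(v,j)$ when $j\in J_1$.
\end{itemize}
Let $G[N]$ be the algebra of all $g$ whose components all belong to $G$.
We identify each $g\in G$ with the element of $G[N]$ all of whose components are $g$.
Since $a$ and $b$ agree on $J_0$, there is for each $v\in N$ an element $b^v\in G[N]$ whose $v$-component is $b$ and whose other components are $a$.
In $G[N]$,
$$\supp(\bar 0,\bar 1)=J[N]\qquad\mbox{and}\qquad\supp(a,b^v)=\{v\}\times J_1.$$

\begin{lemma}\label{lem:fibre}
The algebra $G[N]$ is connected.
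If $\emptyset\neq M\subseteq N$ then restriction to $J[M]$ maps $G[N]$ onto $G[M]$.
\end{lemma}
\begin{proof}
Suppose $U$ splits $G[N]$.
For each $v\in N$, let $U_v=(U\cap J_0)\cup\{j\in J_1:\ (v,j)\in U\}$.
For all $g,g'\in G$, the $v$-component of their patch along $U$ is their patch along $U_v$.
Hence $U_v$ splits $G$, so it is $\emptyset$ or $J$.
All the $U_v$ have the same intersection with the non-empty set $J_0$.
Thus $U$ is $\emptyset$ or $J[N]$.

An element of $G[M]$ extends to $G[N]$ by repeating one of its components.
\end{proof}

\section{The algebra of a galaxy}\label{sec:galaxies}

This section attaches a filled algebra to a set system and determines the sets that split it.

\paragraph{Galaxies}
Adapting the terminology of~\cite{BT}, we call {\it galaxy}\/ a triple $(Q,N,\rho)$ where
\begin{itemize}
\item $N$ is a finite non-empty set, the {\it kernel,}
\item $Q$ is a set, whose elements are the {\it roots,}
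\item $\rho$ assigns to each root a non-empty subset of $N$, and each $v\in N$ belongs to $\rho(q)$ for infinitely many roots $q$.
\end{itemize}
Let $(Q,N,\rho)$ be a galaxy.

\paragraph{Blocks}
The {\it block of a root $q$}\/ is the infinite set $I_q=\{q\}\times J[\rho(q)]\times\N$.
Let $I$ be the union of all blocks, and put $S_{(q,j,n)}=S_j$.
For all $g\in G[N]$, let $\widehat g\in\prod_{i\in I}S_i$ be given by $\widehat g(q,j,n)=g(j)$.

The {\it algebra of the galaxy}\/ is the set $C$ of all $c\in\prod_{i\in I}S_i$ such that
\begin{description}
\item[$(C_1)$] for each root $q$, there is $g\in G[N]$ such that $c$ agrees with $\widehat g$ at almost all points of $I_q$,
\item[$(C_2)$] there is $g\in G[N]$ such that, for almost all roots $q$, $c$ agrees with $\widehat g$ at all points of $I_q$.
\end{description}
It is a filled subalgebra of the product, and it contains every $\widehat g$.

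Let $\B$ be the Boolean algebra of all $U\subseteq I$ such that
\begin{itemize}
\item for each root $q$, $U\cap I_q$ is finite or cofinite in $I_q$,
\item either $U$ is disjoint from almost all blocks, or $U$ contains almost all blocks.
\end{itemize}
We call $U\in\B$ {\it bounded}\/ if it is disjoint from almost all blocks.

\begin{lemma}\label{lem:split}
A subset of $I$ splits $C$ if and only if it belongs to $\B$.
\end{lemma}
\begin{proof}
Patching along a member of $\B$ preserves $(C_1)$ and $(C_2)$.

Conversely, suppose $U$ splits $C$.
Let $\bar e$ be the patch along $U$ of the images of $\bar 0$ and $\bar 1$ in $C$.
Then $\bar e$ is a tuple from $C$, and $(q,j,n)\in U$ if and only if $\bar e(q,j,n)=\bar 0(j)$.

Fix a root $q$.
By $(C_1)$ applied to the entries of $\bar e$, there is $X\subseteq J[\rho(q)]$ such that $U\cap I_q$ differs from $\{q\}\times X\times\N$ at finitely many points.
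Let $g,g'\in G[N]$, let $c\in C$ be the patch of $\widehat g$ and $\widehat{g'}$ along $U$, and let $g''$ be given by $(C_1)$ for $c$ and $q$.
For each $j\in J[\rho(q)]$, some point $(q,j,n)$ avoids both finite sets of exceptions.
Hence $g''(j)=g(j)$ when $j\in X$, and $g''(j)=g'(j)$ otherwise.
By Lemma~\ref{lem:fibre}, $X$ splits $G[\rho(q)]$ and is therefore $\emptyset$ or $J[\rho(q)]$.
So $U\cap I_q$ is finite or cofinite in $I_q$.

By $(C_2)$ applied to the entries of $\bar e$, there is $X\subseteq J[N]$ such that
$$U\cap I_q=\{q\}\times(X\cap J[\rho(q)])\times\N$$
for almost all $q$.
Take $g,g',c$ as before, and let $g''$ now be given by $(C_2)$ for $c$.
Each $j\in J[N]$ belongs to $J[\rho(q)]$ for infinitely many $q$, hence for some $q$ avoiding both finite sets of exceptions.
So $g''$ is the patch of $g$ and $g'$ along $X$.
By Lemma~\ref{lem:fibre}, $X$ is $\emptyset$ or $J[N]$.
Thus $U\in\B$.
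\end{proof}

\paragraph{Shadows}
The {\it shadow of a pair $(c,c')\in C^2$}\/ is the set
$$T(c,c')=\{q\in Q:\ \supp(c,c')\cap I_q\mbox{ is infinite}\}.$$
For all $v\in N$, let
$$P_v=\supp(\widehat a,\widehat{b^v})\qquad\mbox{and}\qquad T_v=\{q\in Q:\ v\in\rho(q)\}.$$
The sets $P_v$ are pairwise disjoint.
Moreover, $P_v\cap I_q$ is infinite when $v\in\rho(q)$ and empty otherwise.
In particular, $T_v$ is the shadow of $(\widehat a,\widehat{b^v})$.

We write $\subseteq^*$ and $=^*$ for inclusion and equality of sets of roots up to finitely many exceptions.

\begin{lemma}\label{lem:shadow}
For all $c,c'\in C$, there is $M\subseteq N$ such that $T(c,c')=^*\bigcup_{v\in M}T_v$.
\end{lemma}
\begin{proof}
Let $g,g'$ be given by $(C_2)$ for $c,c'$, and let $M=\{v\in N:\ g_v\neq g'_v\}$.
For almost all $q$, the set $\supp(c,c')\cap I_q$ is infinite if and only if $g$ and $g'$ differ somewhere on $J[\rho(q)]$.
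This happens if and only if $\rho(q)$ meets $M$.
\end{proof}

\section{Relative interpretations}\label{sec:interpretations}

This section recovers an arbitrary finite graph from the algebra of a suitable galaxy.

A {\it graph}\/ is a non-empty set with an irreflexive symmetric relation.
A class ${\mathcal C}$ of algebras {\it interprets all finite graphs}\/ if there are three formulas with the following property.
For every finite graph $H$ there are $C\in{\mathcal C}$ and parameters in $C$ for which the formulas define a set $X\subseteq C^2$, a binary relation $R$ on $X$, and a congruence $\sim$ of $(X,R)$, with $(X,R)/{\sim}$ isomorphic to $H$.
A class is {\it hereditarily undecidable}\/ if every class of algebras of the same type that contains it has an undecidable theory.

\begin{proposition}\label{prop:ershov}
A class that interprets all finite graphs is hereditarily undecidable.
\end{proposition}
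\begin{proof}
See~\cite{Ershov} or~\cite[Chapter~V, \S5]{BS}.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\cS$ be a class of non-trivial algebras that is closed under ultraproducts and recognizes coordinates.
If $\cS$ has no discriminator term then the class of all filled algebras with stalks in $\cS$ interprets all finite graphs.
\end{proposition}
\begin{proof}
Let $H$ be a finite graph with vertex set $W$.
Take four new elements $\alpha,\alpha',\beta,\beta'$, and put $W^+=W\cup\{\alpha,\alpha'\}$ and $N=W^+\cup\{\beta,\beta'\}$.
Let ${\mathcal R}$ consist of
\begin{itemize}
\item the sets $\{v,\beta,\beta'\}$ for $v\in W^+$,
\item the sets $\{v,w,\beta,\beta'\}$ for adjacent $v,w\in W$.
\end{itemize}
Let $Q={\mathcal R}\times\N$ and $\rho(M,m)=M$, and let $C$ be the algebra of the galaxy $(Q,N,\rho)$.
Our parameters are $\widehat a$ and the elements $\widehat{b^v}$ for $v\in\{\alpha,\alpha',\beta,\beta'\}$.
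The formulas described below depend only on $\delta$ and on the length $k$ of $\bar 0$.

\medskip\noindent{\bf Coordinates.}
Since $C$ is filled and its stalks are non-trivial, every singleton of $I$ is the support of a pair.
Hence $\supp(c,c')\subseteq\supp(d,d')$ if and only if
$$C\models\forall x\forall y\,(\delta(d,d',x,y)\rightarrow\delta(c,c',x,y)).$$
The singletons are the minimal non-empty supports.
So formulas can quantify over $i\in I$ and express $c(i)=c'(i)$.
In particular they can express $i\in P_v$ for $v\in\{\alpha,\alpha',\beta,\beta'\}$.

\medskip\noindent{\bf Members of $\B$.}
Each $U\in\B$ is the support of a pair of $k$-tuples, namely the image of $\bar 0$ and the patch along $U$ of the images of $\bar 1$ and $\bar 0$.
By the previous step, a formula says that the support of a pair of $k$-tuples splits $C$.
By Lemma~\ref{lem:split}, formulas can therefore quantify over $\B$.

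\medskip\noindent{\bf Bounded sets and finite sets.}
Say that $v$ and $w$ are {\it separated in $U\in\B$}\/ if some $U'\in\B$ contains $U\cap P_v$ and is disjoint from $U\cap P_w$.

We claim that $U$ is bounded if and only if $\alpha$ and $\alpha'$ are separated in $U$.
If $U$ is bounded, let $U'$ be the union of the blocks $I_q$ that meet $U$ and satisfy $\alpha\in\rho(q)$.
This works because no $\rho(q)$ contains both $\alpha$ and $\alpha'$.
If $U$ is unbounded, any $U'\in\B$ containing $U\cap P_\alpha$ meets infinitely many blocks.
So $U'$ contains almost all blocks, and it meets $U\cap P_{\alpha'}$.

We claim that a bounded $U$ is finite if and only if $\beta$ and $\beta'$ are separated in $U$.
If $U$ is finite, take $U'=U\cap P_\beta$.
Otherwise, $U$ is cofinite in some block $I_q$, and both $P_\beta$ and $P_{\beta'}$ have infinitely many points in $I_q$.
Any $U'\in\B$ containing $U\cap P_\beta$ is then cofinite in $I_q$, and it meets $U\cap P_{\beta'}$.

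Thus boundedness and finiteness of members of $\B$ are definable.

\medskip\noindent{\bf Roots.}
Call $U\in\B$ a {\it marker}\/ if it is bounded, infinite, and not the union of two disjoint infinite members of $\B$.
This is a definable property.
The markers are exactly the sets that differ from a block $I_q$ at finitely many points; we then say that $U$ {\it marks}\/ $q$.

If $U$ marks $q$, then $q\in T(c,c')$ if and only if $U\cap\supp(c,c')$ is contained in no finite member of $\B$.
A property holds for almost all roots if and only if there is a bounded $U_0\in\B$ such that it holds for every root marked by a marker disjoint from $U_0$.
Hence the following conditions on pairs are definable:
\begin{itemize}
\item $T(c,c')\subseteq^*T(d,d')$,
\item $T(c,c')\cap T(d,d')$ is infinite.
\end{itemize}

\noindent{\bf The graph.}
For $v\in W^+$, the shadow $T_v$ is infinite.
These shadows are pairwise incomparable for $\subseteq^*$, as the roots $(\{v,\beta,\beta'\},m)$ show.
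Moreover, $T_\beta=T_{\beta'}=Q$.
By Lemma~\ref{lem:shadow}, every infinite shadow almost contains some $T_v$ with $v\in W^+$.
So, up to $=^*$, the $\subseteq^*$-minimal infinite shadows are exactly the $T_v$ with $v\in W^+$.
For distinct $v,w\in W$, the set $T_v\cap T_w$ is infinite if and only if $v$ and $w$ are adjacent.

Let $X$ be the set of all pairs whose shadow is a $\subseteq^*$-minimal infinite shadow and is almost equal neither to $T_\alpha$ nor to $T_{\alpha'}$.
Let $\sim$ hold between two pairs when their shadows are almost equal.
Let $R$ hold between two inequivalent pairs when their shadows have infinite intersection.
Then $X$, $\sim$ and $R$ are definable, $\sim$ is a congruence of $(X,R)$, and $(X,R)/{\sim}$ is isomorphic to $H$.
\end{proof}

\section{Stream algebras}\label{sec:streams}

This section constructs the counterexample.
Each element of a stream algebra carries a level and an infinite sequence of digits.
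The levels exclude periodic elements, and as a result first-order logic cannot tell which sequences occur, nor how often.

\paragraph{Levels}
We first recall two standard results.

\begin{proposition}\label{prop:disc}
Let $\K$ be a class of non-trivial algebras that is axiomatized by finitely many universal sentences and has a discriminator term.
The variety generated by $\K$ is finitely based, and its subdirectly irreducible members are the members of $\K$.
Each of its members is isomorphic to a Boolean product of members of $\K$ and trivial algebras.
\end{proposition}
\begin{proof}
See~\cite{McKenzie,Werner} and~\cite[Chapter~IV, \S9]{BS}.
\end{proof}

\begin{proposition}\label{prop:comer}
From a sentence $\sigma$, one can compute sentences $\sigma_1,\ldots,\sigma_n$ and a formula $\Psi$ of the language of Boolean algebras with the following property.
Let $D$ be a Boolean product over a space $X$ in which every formula with parameters holds on a clopen set of coordinates.
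Then $D\models\sigma$ if and only if the algebra of clopen subsets of $X$ satisfies $\Psi(X_1,\ldots,X_n)$, where $X_i$ is the set of coordinates at which $\sigma_i$ holds.
\end{proposition}
\begin{proof}
See~\cite{Comer,BW}.
\end{proof}

Let $\K$ be the class of all algebras $(L,\wedge,\suc,\pre,t)$ such that $\wedge$ is the minimum of a discrete linear order without endpoints, $\suc$ and $\pre$ are its successor and predecessor functions, and $t$ is the discriminator.
This class satisfies the hypotheses of Proposition~\ref{prop:disc}.
Its theory is essentially that of $(\Z,<,\suc,\pre)$, so it is complete, decidable and has quantifier elimination.
Let $\D$ be the variety generated by $\K$.

\begin{lemma}\label{lem:levels}
Let $D$ be a non-trivial member of $\D$ and let $d\in D$.
The elements $\suc^n(d)$, for $n\in\N$, are pairwise distinct.
Moreover, the class of all non-trivial members of $\D$ has a decidable theory.
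\end{lemma}
\begin{proof}
The first assertion holds because $D$ has a quotient in $\K$.

Represent $D$ as a Boolean product by Proposition~\ref{prop:disc}.
The coordinates with a trivial stalk are those at which $\suc(d)=d$.
They form a clopen set, which we discard.
By quantifier elimination, Proposition~\ref{prop:comer} applies.
Each $X_i$ is $\emptyset$ or $X$, and we can compute which.
Every non-empty Boolean space $X$ occurs, as the Boolean powers of $\Z$ show.
So the theory in question reduces to the theory of non-trivial Boolean algebras, which is decidable by Tarski's theorem.
\end{proof}

\paragraph{The variety}
Add to the type of $\D$ three unary symbols $\lev$, $\hd$, $\tl$ and a binary symbol $*$.
The variety $\Str$ of {\it stream algebras}\/ is defined by the following finite set of identities:
\begin{description}
\item[$(S_1)$] $\lev(\lev(x))=\lev(x)$ and, for each operation symbol $f$ of $\D$,
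$$f(x_1,\ldots,x_n)=\lev(f(x_1,\ldots,x_n))=f(\lev(x_1),\ldots,\lev(x_n)),$$
\item[$(S_2)$] the identities of a finite basis of $\D$, each variable $x$ being replaced by $\lev(x)$,
\item[$(S_3)$] $\lev(\hd(x))=\hd(x)$ and $\lev(x)*y=x*y$,
\item[$(S_4)$] $\hd(x*y)=\lev(x)$, $\tl(x*y)=y$ and $\hd(x)*\tl(x)=x$,
\item[$(S_5)$] $\lev(\tl(x))=\suc(x)$, $\tl(\lev(x))=\suc(x)$ and $\hd(\lev(x))=\lev(x)$.
\end{description}
Let $A$ be a stream algebra.
Its {\it level algebra}\/ is $D=\lev(A)$, which belongs to $\D$.
The map $(d,y)\mapsto d*y$ is a bijection from $D\times A$ onto $A$, with inverse $(\hd,\tl)$.
Moreover, $\lev(d*y)=\pre(y)$.
We call $A$ {\it flat}\/ if $D$ is trivial.
The flat stream algebras form a subvariety.

For all $D\in\D$, we define a stream algebra $D^\infty$ on $D\times D^{\N}$.
Identify $d\in D$ with $(d;d,\suc(d),\suc^2(d),\ldots)$.
For $y=(e;d_0,d_1,\ldots)$, put
\begin{itemize}
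\item $\lev(y)=e$ and $\hd(y)=d_0$,
\item $\tl(y)=(\suc(e);d_1,d_2,\ldots)$,
\item $x*y=(\pre(e);\lev(x),d_0,d_1,\ldots)$.
\end{itemize}
The operations of $\D$ are applied to the levels of their arguments.
The identities $(S_1)$--$(S_5)$ are immediate, and the level algebra of $D^\infty$ is $D$.

\paragraph{Traces and components}
Let $A$ be a stream algebra with level algebra $D$.
The {\it trace of $x\in A$}\/ is
$$\tr(x)=(\lev(x);\hd(x),\hd(\tl(x)),\hd(\tl^2(x)),\ldots).$$
By the identities, $\tr$ is a homomorphism from $A$ to $D^\infty$ that fixes $D$ pointwise.

Two elements $x,y$ lie in the same {\it component}\/ if $\tl^m(x)=\tl^n(y)$ for some $m,n\in\N$.
The component of $x$ consists of the elements
$$d_1*(\cdots*(d_m*\tl^n(x))\cdots)\qquad(m,n\in\N,\ d_1,\ldots,d_m\in D).$$
The {\it core of $A$}\/ is the union of the components that meet $D$.
Since $\tl(D)\subseteq D$, it consists of all $x$ such that $\tl^n(x)\in D$ for all large $n$.
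Components are closed under $\tl$ and under the maps $y\mapsto x*y$, and all other operations take their values in $D$.
So the union of the core with any set of components is a subalgebra.

\begin{lemma}\label{lem:components}
Suppose $A$ is not flat.
Then $\tr$ maps each component of $A$ bijectively onto a component of $D^\infty$, and the core of $A$ bijectively onto the core of $D^\infty$.
\end{lemma}
\begin{proof}
Surjectivity follows from the above description of components.

By $(S_4)$, two elements $x,y$ with the same trace are equal as soon as $\tl^n(x)=\tl^n(y)$ for some $n$.
Suppose $\tr(x)=\tr(y)$ and $\tl^m(x)=\tl^n(y)$.
Taking levels gives $\suc^m(\lev(x))=\suc^n(\lev(x))$.
By Lemma~\ref{lem:levels}, $m=n$, and so $x=y$.

Suppose now that $x,y$ lie in the core and $\tr(x)=\tr(y)$.
For large $n$, both $\tl^n(x)$ and $\tl^n(y)$ are equal to their level $\suc^n(\lev(x))$.
So again $x=y$.
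\end{proof}

\begin{lemma}\label{lem:traces}
If $A$ is $\aleph_1$-saturated and not flat then every element of $D^\infty$ is the trace of infinitely many elements of $A$.
\end{lemma}
\begin{proof}
Let $(e;d_0,d_1,\ldots)\in D^\infty$ and $n\in\N$.
As $d$ ranges over the infinite set $D$, the elements
$$d_0*(\cdots*(d_{n-1}*(d*\suc^{n+1}(e)))\cdots)$$
are pairwise distinct.
They have level $e$, and their first $n$ digits are $d_0,\ldots,d_{n-1}$.
The lemma follows by saturation.
\end{proof}

\begin{lemma}\label{lem:game}
Two non-flat stream algebras with elementarily equivalent level algebras are elementarily equivalent.
\end{lemma}
\begin{proof}
Let $A,A'$ be such algebras.
By the Keisler--Shelah theorem, after passing to ultrapowers we may assume that they have the same level algebra $D$.
Taking further ultrapowers by one non-principal ultrafilter on $\N$, we may also assume that both are $\aleph_1$-saturated.

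Consider the isomorphisms that preserve traces and whose domain and range each consist of the core and finitely many further components.
By Lemma~\ref{lem:components}, there is one between the two cores.

Let $\varphi$ be such an isomorphism, and let $x\in A$ lie outside its domain.
By Lemma~\ref{lem:components}, the range of $\varphi$ contains only finitely many elements with trace $\tr(x)$.
By Lemma~\ref{lem:traces}, some $x'\in A'$ outside this range has trace $\tr(x)$.
The components of $x$ and $x'$ are both mapped bijectively onto the component of $\tr(x)$.
This gives a bijection between them that preserves traces and commutes with $\tl$ and with the maps $y\mapsto d*y$.
The remaining operations take values in $D$ that depend only on the traces of their arguments.
So adding this bijection to $\varphi$ gives an isomorphism of the same kind, defined at $x$.

The same argument applies with $A$ and $A'$ exchanged.
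Thus we have a back-and-forth system.
\end{proof}

\begin{lemma}\label{lem:decidable}
The variety $\Str$ is decidable.
\end{lemma}
\begin{proof}
It suffices to decide validity in the flat algebras and in the non-flat algebras separately.

In a flat algebra, $\tl$ is a permutation fixing the unique element of $D$, $x*y=\tl^{-1}(y)$, and all other operations are constant with value in $D$.
Every permutation with a distinguished fixed point arises in this way.
So the theory of flat algebras reduces to the theory of one unary function, which is decidable~\cite{Rabin}.

Let $\sigma$ be a sentence.
By Lemma~\ref{lem:game} and compactness, there is a sentence $\sigma'$ in the language of $\D$ such that a non-flat algebra satisfies $\sigma$ if and only if its level algebra satisfies $\sigma'$.
The class of non-flat algebras is finitely axiomatizable, so $\sigma'$ can be found by enumerating proofs.
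Every non-trivial $D\in\D$ is the level algebra of $D^\infty$.
Hence $\sigma$ is valid in the non-flat algebras if and only if $\sigma'$ is valid in the non-trivial members of $\D$.
This is decidable by Lemma~\ref{lem:levels}.
\end{proof}

\begin{lemma}\label{lem:flat}
All abelian stream algebras are flat, and so are all members of discriminator subvarieties of $\Str$.
\end{lemma}
\begin{proof}
Let $A$ be abelian and let $d,e\in D$.
By~(\ref{eq:pixley}), $t(d,e,d)=t(d,d,d)$.
Changing the last argument on both sides gives $t(d,e,e)=t(d,d,e)$, that is, $d=e$.

Suppose a discriminator subvariety contains a non-flat algebra.
Then it contains an $\aleph_1$-saturated non-flat algebra $A$.
By Lemmas~\ref{lem:components} and~\ref{lem:traces}, $A$ is larger than its core.
The partition of $A$ into its core and its remaining components is a congruence.
In the non-trivial quotient, $\tl$ is the identity, $*$ is the second projection, and all other operations are constant.
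So every term operation of the quotient is a constant or a projection.
No such operation satisfies~(\ref{eq:pixley}): a contradiction.
\end{proof}

\section{Decidable varieties}\label{sec:main}

We can now answer the two questions of the introduction.

\begin{theorem}\label{thm:negative}
There is a finitely based variety of finite type that is decidable and not decomposable.
In particular, it is not the varietal product of a strongly abelian variety, an affine variety and a discriminator variety.
\end{theorem}
\begin{proof}
The variety $\Str$ is finitely based, and it is decidable by Lemma~\ref{lem:decidable}.
By Lemma~\ref{lem:flat}, its abelian members and its discriminator subvarieties all lie in the subvariety of flat algebras.
This subvariety does not contain $D^\infty$ when $D\in\K$.
\end{proof}

\begin{theorem}\label{thm:positive}
Let $\V$ be a variety of finite type satisfying one of the following conditions:
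\begin{enumerate}
\item $\V$ is semidegenerate and has Boolean factor congruences,
\item $\V$ is congruence distributive, and every ultraproduct of subdirectly irreducible members of $\V$ is finitely subdirectly irreducible.
\end{enumerate}
If $\V$ is not a discriminator variety then it interprets all finite graphs and is hereditarily undecidable.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:bfc} or Lemma~\ref{lem:cd}, some class $\cS\subseteq\V$ contains all subdirectly irreducible members of $\V$, is closed under ultraproducts and recognizes coordinates.
If $\V$ is not a discriminator variety then $\cS$ has no discriminator term.
The filled algebras with stalks in $\cS$ belong to $\V$.
We conclude by Propositions~\ref{prop:ershov} and~\ref{prop:key}.
\end{proof}

The converse does not hold: monadic Boolean algebras form an undecidable discriminator variety~\cite{Rubin}.
As in the locally finite case, the theorem reduces the classification problem to the case of discriminator varieties.

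\begin{corollary}\label{cor:modular}
Every decidable semidegenerate congruence modular variety of finite type is a discriminator variety.
This applies in particular to varieties of finite type whose members have a reduct that is a bounded lattice or a ring with unit.
\end{corollary}
\begin{proof}
Vaggione~\cite{Vaggione} proved that in a semidegenerate congruence modular variety every congruence of a product of two algebras is a product of congruences.
Such a variety has Boolean factor congruences~\cite{BB}, so Theorem~\ref{thm:positive} applies.
A bounded lattice reduct or a unital ring reduct gives congruence modularity.
It also gives semidegeneracy, since $0=1$ holds only in trivial algebras.
\end{proof}

\begin{corollary}\label{cor:modal}
Let $\mathbf{L}$ be a normal modal logic with modalities $\Diamond_1,\ldots,\Diamond_m$.
Write $\Diamond p$ for $p\vee\Diamond_1p\vee\cdots\vee\Diamond_mp$ and $\Box$ for the dual of $\Diamond$.
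If the variety of modal algebras validating $\mathbf{L}$ is decidable then, for some $n$, $\mathbf{L}$ contains $\Diamond^{n+1}p\rightarrow\Diamond^np$ and $p\rightarrow\Box^n\Diamond^np$.
\end{corollary}
\begin{proof}
By Corollary~\ref{cor:modular}, all ultraproducts of subdirectly irreducible members have a discriminator term, so they are simple.
In a simple modal algebra, each $a\neq0$ satisfies $\Diamond^na=1$ for some $n$.
By \L o\'s's theorem, one $n$ works for all non-zero elements of all subdirectly irreducible members.
Both formulas are then valid in these members, hence in the variety.
\end{proof}

Finiteness of the type was used in Lemma~\ref{lem:bfc} to say that a relation is a congruence.
It cannot be dropped from the first case of Theorem~\ref{thm:positive}.

\begin{proposition}\label{prop:infinite}
There is a decidable variety of Boolean algebras with countably many further operations that is not a discriminator variety.
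\end{proposition}
\begin{proof}
Let $\W$ be the variety of Boolean algebras with constants $c_i$ and commuting involutive automorphisms $g_i$, for $i\in\N$, such that $g_i(c_i)=\neg c_i$ and $g_i(c_j)=c_j$ when $j\neq i$.
Let $L_n$ be the sublanguage with indices $i<n$.

For a Boolean algebra $B$, let $B^{[n]}$ be the algebra of functions from $\{0,1\}^n$ to $B$, where $g_i$ flips the $i$th argument and $c_i$ is the $i$th projection.
In a model of the defining identities written in $L_n$, the $2^n$ meets $\pm c_0\wedge\cdots\wedge\pm c_{n-1}$ form a partition of unity, whose indices are permuted regularly by the $g_i$.
So these models are, up to isomorphism, the algebras $B^{[n]}$.
The $L_n$-reduct of $B^{[n+m]}$ is $(B^{2^m})^{[n]}$.

An $L_n$-sentence $\sigma$ translates effectively into a sentence $\sigma'$ such that $B^{[n]}\models\sigma$ if and only if $B\models\sigma'$.
By compactness, $\sigma$ has a model in $\W$ if and only if, for every $m$, $\sigma'$ holds in some power $B^{2^m}$.
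By the Feferman--Vaught theorem~\cite{FV}, one can compute $m_0$ such that, for each $B$, the powers $B^{2^m}$ with $m\geq m_0$ agree on $\sigma'$.
So $\sigma$ has a model in $\W$ if and only if $\sigma'$ holds in some $B^{2^{m_0}}$.
This is decidable by Tarski's theorem, since $B^{2^{m_0}}$ is interpretable in $B$.

The clopen subsets of $\{0,1\}^{\N}$ form a member of $\W$ in the same way.
It is simple, because finitely many translates of any non-empty clopen set cover the space.
Its $L_n$-reduct is not simple, because the ideal generated by $c_n$ is closed under $g_0,\ldots,g_{n-1}$.
Every term lies in some $L_n$, so no term is a discriminator term for this algebra.
\end{proof}

\section{Conclusion}

We have shown that the decomposition theorem of McKenzie and Valeriote does not extend to all varieties of finite type, and that it does extend to the varieties of Theorem~\ref{thm:positive}.
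Several questions are left open.

A first question is whether every decidable congruence distributive variety of finite type is a discriminator variety.
By Theorem~\ref{thm:positive}, a counterexample would have a non-trivial member with a one-element subalgebra, and an ultraproduct of subdirectly irreducible members that is not finitely subdirectly irreducible.

A second question is whether every decidable congruence modular variety of finite type is decomposable.
The variety $\Str$ does not answer it, since its flat members include sets on which all operations are constants or projections.
We also do not know whether Boolean factor congruences are needed in the first case of Theorem~\ref{thm:positive}.

Finally, Corollary~\ref{cor:modal} gives only a necessary condition.
Is every decidable variety of modal algebras of finite type generated by a finite algebra?

\begin{thebibliography}{99}
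\bibitem{Baker} K.~Baker. Finite equational bases for finite algebras in a congruence-distributive equational class. {\it Advances in Mathematics}\/ 24 (1977).
\bibitem{BT} P.~Balbiani and T.~Tinchev. Modal definability in Euclidean modal logics. arXiv:2508.10813 (2025).
\bibitem{BB} D.~Bigelow and S.~Burris. Boolean algebras of factor congruences. {\it Acta Scientiarum Mathematicarum (Szeged)}\/ 54 (1990).
\bibitem{BM} S.~Burris and R.~McKenzie. {\it Decidability and Boolean Representations.} Memoirs of the American Mathematical Society 246 (1981).
\bibitem{BMV} S.~Burris, R.~McKenzie and M.~Valeriote. Decidable discriminator varieties from unary varieties. {\it Journal of Symbolic Logic}\/ 56 (1991).
\bibitem{BS} S.~Burris and H.~P.~Sankappanavar. {\it A Course in Universal Algebra.} Springer (1981).
\bibitem{BW} S.~Burris and H.~Werner. Sheaf constructions and their elementary properties. {\it Transactions of the American Mathematical Society}\/ 248 (1979).
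\bibitem{Comer} S.~Comer. Elementary properties of structures of sections. {\it Bolet\'\i n de la Sociedad Matem\'atica Mexicana}\/ 19 (1974).
\bibitem{DFV} B.~De Bondt, I.~Farah and A.~Vignati. Trivial isomorphisms between reduced products. Preprint (2023).
\bibitem{Ershov} Yu.~Ershov. {\it Decision Problems and Constructive Models}\/ (in Russian). Nauka (1980).
\bibitem{FV} S.~Feferman and R.~Vaught. The first order properties of products of algebraic systems. {\it Fundamenta Mathematicae}\/ 47 (1959).
\bibitem{HSV} B.~Hart, S.~Starchenko and M.~Valeriote. Vaught's conjecture for varieties. {\it Transactions of the American Mathematical Society}\/ 342 (1994).
\bibitem{McKenzie} R.~McKenzie. On spectra, and the negative solution of the decision problem for identities having a finite nontrivial model. {\it Journal of Symbolic Logic}\/ 40 (1975).
\bibitem{MV} R.~McKenzie and M.~Valeriote. {\it The Structure of Decidable Locally Finite Varieties.} Birkh\"auser (1989).
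\bibitem{Rabin} M.~Rabin. Decidability of second-order theories and automata on infinite trees. {\it Transactions of the American Mathematical Society}\/ 141 (1969).
\bibitem{Ransford} T.~Ransford. A short elementary proof of the Bishop--Stone--Weierstrass theorem. {\it Mathematical Proceedings of the Cambridge Philosophical Society}\/ 96 (1984).
\bibitem{Rubin} M.~Rubin. The theory of Boolean algebras with a distinguished subalgebra is undecidable. {\it Annales scientifiques de l'Universit\'e de Clermont, Math\'ematiques}\/ 13 (1976).
\bibitem{SV} P.~S\'anchez Terraf and D.~Vaggione. Varieties with definable factor congruences. {\it Transactions of the American Mathematical Society}\/ 361 (2009).
\bibitem{Vaggione} D.~Vaggione. Modular varieties with the Fraser--Horn property. {\it Proceedings of the American Mathematical Society}\/ 127 (1999).
\bibitem{Valeriote} M.~Valeriote. Decidable equational classes. In {\it Algebraic Model Theory}, Kluwer (1997) 207--221.
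\bibitem{Werner} H.~Werner. {\it Discriminator Algebras.} Akademie-Verlag (1978).
\bibitem{Willard90} R.~Willard. Varieties having Boolean factor congruences. {\it Journal of Algebra}\/ 132 (1990).
\bibitem{Willard93} R.~Willard. Decidable discriminator varieties from unary classes. {\it Transactions of the American Mathematical Society}\/ 336 (1993).
\bibitem{Zamyatin76} A.~Zamyatin. Varieties of associative rings whose elementary theory is decidable. {\it Soviet Mathematics Doklady}\/ 17 (1976).
\bibitem{Zamyatin78} A.~Zamyatin. A non-abelian variety of groups has an undecidable elementary theory. {\it Algebra and Logic}\/ 17 (1978).
\end{thebibliography}
\end{document}
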